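\documentclass[12pt]{amsart}
\usepackage{mathpazo,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}

\title[Pontryagin numbers of nonnegatively curved spin manifolds]{Pontryagin numbers of nonnegatively curved\\
spin manifolds: a short proof of unboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hsiao and Kotschick that a rational linear combination of
Pontryagin numbers can be bounded on closed connected spin manifolds of nonnegative sectional
curvature only if it factors through the elliptic genus.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gromov~\cite{G}, the Betti numbers of a closed connected manifold of nonnegative sectional
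curvature are bounded in terms of its dimension, and hence so is its signature.
Kotschick~\cite{K}, extending work of Dessai and Tuschmann~\cite{DT}, showed that the multiples of the
signature are the only linear combinations of Pontryagin numbers with this property.

Spin manifolds of nonnegative curvature are subject to a further constraint, the vanishing of the
$\hat{A}$-genus, which goes back to Lichnerowicz~\cite{L}. As Ochanine's elliptic genus~\cite{O} determines both
the signature and the $\hat{A}$-genus, Herrmann and Weisskopf~\cite{HW} asked whether it determines every
combination that is bounded in the spin case, and they confirmed this in dimensions at most $20$.
Hsiao and Kotschick~\cite{HK} settled the question in all dimensions. The purpose of this note is to
give a short proof of their result:

\begin{thm}\label{t:main}
Let $f$ be a rational linear combination of Pontryagin numbers in dimension $4m$. Unless $f$ factors through the
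universal elliptic genus, it is unbounded on the closed connected spin $4m$-manifolds that admit
metrics of nonnegative sectional curvature.
\end{thm}

The proof in~\cite{HK} uses spin generators for the rational bordism ring. The generator in dimension $4$,
the $K3$ surface, is not nonnegatively curved, and the main difficulty is to eliminate it from products. This is
done by an induction which compares two families of generators in each dimension by means of two different
Pontryagin numbers.

We avoid this step by not asking the generators to be spin. Over any product $B$ of complex projective spaces,
spin or not, the $\C P^3$-bundle $P(L\oplus\underline{\C}^3)$ is nonnegatively curved, and it is spin
whenever the line bundle $L$ satisfies $c_1(L)\equiv c_1(B) \bmod 2$. Its Pontryagin numbers are polynomials
in $c_1(L)$, and a nonconstant polynomial is unbounded on every congruence class modulo $2$. It therefore suffices
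to find a single bundle of this form, with no condition on $c_1(L)$, on which $f$ is nonzero. Such a bundle
exists because these manifolds span the kernel of the elliptic genus.

The use of ring generators whose Pontryagin numbers depend polynomially on a parameter is taken from~\cite{K,HK}.
For $B=\C P^n$ our bundles already occur in~\cite{HW,HK}, and the lemmas of Section~\ref{s:bundles} are routine
extensions of statements made there. Cancelling the first Chern class of the base against that of a vector
bundle is also a known device; see for instance Totaro~\cite{To} in the setting of $SU$-bordism. What we add is
the combination of this device with polynomiality, which makes the spin condition irrelevant. From bordism theory
we need only the theorems of Thom and Ochanine recalled in Section~\ref{s:bordism}, both of which are
used in~\cite{HK} as well.

\section{Projective bundles over products of projective spaces}\label{s:bundles}

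Let $B=\C P^{n_1}\times\dots\times\C P^{n_r}$ with all $n_i\geq 1$, and identify $H^2(B;\Z)$ with $\Z^r$ using the
hyperplane classes $x_1,\dots,x_r$ of the factors. For $a=a_1x_1+\dots+a_rx_r$ let $L_a$ be the complex line bundle
with first Chern class $a$, and let
$$
\pi\colon X(B,a)=P(L_a\oplus\underline{\C}^3)\lra B
$$
be the bundle of lines in $L_a\oplus\underline{\C}^3$. The total space is closed and connected, and
we give it the complex orientation. We write $y$ for the first Chern class of the dual $H$ of the tautological line
bundle on $X(B,a)$, and omit $\pi^*$ from the notation for cohomology classes.

\begin{lem}\label{l:classes}
The manifold $X=X(B,a)$ has total Pontryagin class
\begin{equation}\label{eq:p}
p(X)=p(B)\,(1+y^2)^3\,\bigl(1+(y+a)^2\bigr) \ ,
\end{equation}
and it is spin if $a\equiv c_1(B) \bmod 2$. For all $u\in H^*(B;\Q)$ we have
\begin{equation}\label{eq:int}
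\langle u\,y^j,[X]\rangle=
\begin{cases}
0 & \textrm{if } j\leq 2 \ ,\\
\langle u\,(-a)^{j-3},[B]\rangle & \textrm{if } j\geq 3 \ .
\end{cases}
\end{equation}
\end{lem}
\begin{proof}
Let $V=H\otimes\pi^*(L_a\oplus\underline{\C}^3)$, a sum of line bundles with first Chern classes $y+a,y,y,y$.
By the relative Euler sequence, $V$ is the sum of a trivial line bundle and the vertical tangent bundle of $\pi$. Hence
$TX\oplus\underline{\C}\cong\pi^*TB\oplus V$, which gives~\eqref{eq:p} and
$$
c_1(X)=c_1(B)+a+4y \ .
$$
If $a\equiv c_1(B) \bmod 2$, then this class is even, so that $w_2(X)=0$.

Formula~\eqref{eq:int} holds for $j\leq 2$ for degree reasons, and for $j=3$ because $y^3$ evaluates to $1$ on
the fiber. Since $V$ has a trivial summand, $c_4(V)=y^3(y+a)$ vanishes. Thus $y^j=(-a)^{j-3}y^3$ for $j\geq 3$,
and the remaining cases follow.
\end{proof}

\begin{lem}\label{l:curv}
For all $B$ and $a$, the manifold $X(B,a)$ carries a metric of nonnegative sectional curvature.
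\end{lem}
\begin{proof}
The product of the Hopf actions is a free action of the torus $T=(S^1)^r$ on
$S=S^{2n_1+1}\times\dots\times S^{2n_r+1}$ with quotient $B$, and $L_a$ is associated to $S\lra B$ by
the character $\chi(t)=t_1^{a_1}\cdots t_r^{a_r}$. Hence $X(B,a)=(S\times\C P^3)/T$, where $t\in T$ multiplies the
first homogeneous coordinate of $\C P^3$ by $\chi(t)$. The action on $S\times\C P^3$ is free and preserves the product of
the round metrics and the Fubini--Study metric. This product metric is nonnegatively curved, and by
O'Neill's formula~\cite{ON} so is the quotient metric.
\end{proof}

\section{Pontryagin numbers of the bundles}\label{s:numbers}

We first let $a$ vary over a fixed base.

\begin{prop}\label{p:poly}
Let $\dim_{\C}B=2m-3$, and let $f$ be a rational linear combination of Pontryagin numbers in dimension $4m$. Then
$F(a)=f(X(B,a))$ is a polynomial in $a_1,\dots,a_r$ with $F(0)=0$.
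\end{prop}
\begin{proof}
By~\eqref{eq:p}, $F(a)$ is the evaluation on $[X(B,a)]$ of a finite sum of terms $u\,a^ky^j$, where the classes
$u\in H^*(B;\Q)$ do not depend on $a$. By~\eqref{eq:int}, each term contributes either zero or
$\pm\langle u\,a^{k+j-3},[B]\rangle$, which is a polynomial in $a_1,\dots,a_r$. For $a=0$ only even powers of $y$
occur in~\eqref{eq:p}, while only $j=3$ contributes in~\eqref{eq:int}. Hence $F(0)=0$.
\end{proof}

We need the exact value of just one Pontryagin number. If $M$ is a closed oriented $4i$-manifold with
$p(M)=\prod_l(1+z_l^2)$, its Milnor--Thom number is $s_i(M)=\sum_l\langle z_l^{2i},[M]\rangle$. For example,
$s_i(\C P^{2i})=2i+1$. For $i\geq 3$ consider the $4i$-manifold
$$
X_i=X(\C P^{2i-3},x) \ ,
$$
where $x$ is the hyperplane class. The following formula is a special case of computations in~\cite{Sch}
and~\cite[Section~3]{HK}.

\begin{prop}\label{p:s}
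For $i\geq 3$ we have $s_i(X_i)=(2i+1)(i-2)\neq 0$.
\end{prop}
\begin{proof}
By~\eqref{eq:p}, we must evaluate $(2i-2)x^{2i}+3y^{2i}+(y+x)^{2i}$ on $[X_i]$. By~\eqref{eq:int}, the monomial
$x^{2i-j}y^j$ evaluates to $0$ for $j\leq 2$ and to $-(-1)^j$ for $3\leq j\leq 2i$. Since the full alternating sum
of binomial coefficients is zero, we obtain
\[
s_i(X_i)=-3-\sum_{j=3}^{2i}(-1)^j\binom{2i}{j}=-3+1-2i+\binom{2i}{2}=(2i+1)(i-2) \ . \qedhere
\]
\end{proof}

\section{Calculations in oriented bordism}\label{s:bordism}

Let $\Omega_*$ be the oriented bordism ring tensored with $\Q$. Thom's theorem~\cite{T} states that any sequence of
closed oriented $4i$-manifolds $M_i$, $i\geq 1$, with $s_i(M_i)\neq 0$ freely generates $\Omega_*$ as a polynomial
algebra; see also~\cite[Chapter~4]{HBJ}. In particular, the products of even-dimensional complex projective
spaces span $\Omega_*$, where the empty product is a point.

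The universal elliptic genus is the ring homomorphism $\varphi\colon\Omega_*\lra\Q[\delta,\epsilon]$ defined by
$$
\sum_{i\geq 0}\varphi(\C P^{2i})\,t^{2i}=(1-2\delta t^2+\epsilon t^4)^{-1/2} \ .
$$
Ochanine~\cite{O} proved that $\varphi(P(E))=0$ for every complex vector bundle $E$ of even rank over a closed oriented
manifold. Thus $\varphi(X_i)=0$ for all $i\geq 3$.

A linear combination of Pontryagin numbers in dimension $4m$ is a linear map $\Omega_{4m}\lra\Q$, and it factors through
$\varphi$ if and only if it vanishes on $\ker(\varphi)\cap\Omega_{4m}$. One obtains the same notion from spin bordism,
which agrees rationally with oriented bordism~\cite[Chapter~XI]{S}.

\begin{prop}\label{p:kernel}
As a vector space, $\ker(\varphi)$ is spanned by the manifolds $N\times X_i$, where $i\geq 3$ and $N$ is a product of
even-dimensional complex projective spaces.
\end{prop}
\begin{proof}
Thom's theorem and Proposition~\ref{p:s} give $\Omega_*=\Q[\C P^2,\C P^4,X_3,X_4,\dots]$. The genus $\varphi$ kills
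the $X_i$, and it maps $\C P^2$ and $\C P^4$ to the algebraically independent elements $\delta$ and
$\frac{1}{2}(3\delta^2-\epsilon)$. Hence $\ker(\varphi)$ is the ideal generated by the $X_i$. The claim follows because the
manifolds $N$ span $\Omega_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $f$ does not factor through $\varphi$. By Proposition~\ref{p:kernel}, one of the $4m$-dimensional products
$N\times X_i$ satisfies $f(N\times X_i)\neq 0$. Set $B=N\times\C P^{2i-3}$, and let $x_r$ be the hyperplane class of the last
factor. Then $N\times X_i=X(B,x_r)$. So the polynomial $F(a)=f(X(B,a))$ of Proposition~\ref{p:poly} satisfies
$$
F(0)=0 \quad\textrm{and}\quad F(x_r)\neq 0 \ ,
$$
and therefore has degree $d\geq 1$. Its homogeneous part $F_d$ of degree $d$ is a nonzero polynomial, so there is
$b\in\Z^r=H^2(B;\Z)$ with $F_d(b)\neq 0$. The closed connected manifolds
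$$
Y_t=X\bigl(B,\,c_1(B)+2tb\bigr) \ , \qquad t\in\Z \ ,
$$
are spin by Lemma~\ref{l:classes} and nonnegatively curved by Lemma~\ref{l:curv}. Finally,
$f(Y_t)=F(c_1(B)+2tb)$ is a polynomial in $t$ with leading term $2^dF_d(b)\,t^d$, and so is unbounded.
\end{proof}

\begin{rem}
The first dimension in which the $K3$ surface has to be eliminated in~\cite{HK} is $16$. In our argument the
corresponding product is $\C P^2\times X_3$, so that $B=\C P^2\times\C P^3$. The values $F(0,0)$ and $F(0,1)$
which show that $F$ is nonconstant are taken on manifolds that are not spin. The spin manifolds $Y_t$ have $a_1$ odd and
$a_2$ even, so the line bundles defining them are nontrivial along the factor $\C P^2$ as well.
\end{rem}

\bigskip

\end{document}
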